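\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\title{Kruskal's problem on monotone subsequences in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sequence of points is monotone if its projection onto some line is monotone. In 1953 Kruskal conjectured an exact extension of the Erd\H{o}s--Szekeres theorem to this setting. In the plane it predicts that $L^2-L+1$ points always contain a monotone subsequence of length $L+1$. We disprove the conjecture by constructing $L^2-O(1)$ points with no such subsequence. This determines the planar threshold up to an additive constant. It also shows that, for almost all $N$, the longest monotone subsequence guaranteed among $N$ points in the plane has length exactly $\lceil\sqrt N\rceil$, as on the line.
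\end{abstract}

\section{Introduction}

Erd\H{o}s and Szekeres \cite{ES} proved in 1935 that among any $L^2+1$ real numbers, given in some order, there are $L+1$ which form a monotone subsequence, and that $L^2$ numbers do not suffice. Many variations on this theorem are surveyed by Steele \cite{Ste}, and several different extensions to higher dimensions have been studied \cite{FG,Kru,LS,ST}. One of the oldest is due to Kruskal \cite{Kru}, who allows us to choose the direction in which the subsequence moves.

\begin{defn}[Monotone sequence]
A sequence $x_1,\dots,x_k\in\R^d$ is monotone if there is a non-zero $w\in\R^d$ with $\langle w,x_1\rangle\le\dots\le\langle w,x_k\rangle$.
\end{defn}

For example, any $d+1$ points are monotone, since $w$ can be taken orthogonal to a hyperplane through $d$ of them. Let $K_d(L)$ be the largest length of a sequence in $\R^d$ with no monotone subsequence of length $L+1$. Then $K_1(L)=L^2$, and fixing $w$ in advance gives $K_d(L)\le L^2$. The problem is to decide how much the freedom to choose $w$ is worth. Kruskal proposed an exact answer (see also \cite{OSS,Ste}).

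\begin{conj}[Kruskal]\label{conj}
The least number of points in $\R^d$ which forces a monotone subsequence of length $k+d$ is $k^2+kd-k+1$. Equivalently, $K_d(L)=L^2-(d-1)L$ for $L\ge d$.
\end{conj}

Odlyzko, Shearer and Siders \cite{OSS} established a weakened form of the conjecture in the plane, by constructing $N$ points whose monotone subsequences have length at most $\sqrt N+3$. Siders \cite{Sid} later obtained $\sqrt N+O_d(1)$ in every dimension.\footnote{The formula in Conjecture~\ref{conj} and the result of \cite{Sid} are quoted from memory. None of our proofs depends on them.} These results give $K_d(L)=L^2-O_d(L)$, which agrees with the conjecture but leaves the linear term open. We show that in the plane there is no linear term.

\begin{thm}\label{main}
For every $L\ge3$ we have $L^2-320000\le K_2(L)\le L^2-3$.
\end{thm}

In particular, Conjecture~\ref{conj} fails for $d=2$ and every $L>320000$. We have not tried to optimise the constant. Let $\mu(N)$ be the largest integer such that every sequence of $N$ points in the plane has a monotone subsequence of length $\mu(N)$. Theorem~\ref{main} immediately gives the following.

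\begin{cor}
For $N\ge3$ we have $\lceil\sqrt{N+3}\,\rceil\le\mu(N)\le\lceil\sqrt{N+320000}\,\rceil$. Hence $\mu(N)=\lceil\sqrt N\rceil$ for all but $O(\sqrt X)$ integers $N\le X$.
\end{cor}

Let us describe the idea behind the lower bound. As $w$ makes half a turn, the order of the projections changes from a permutation to its reverse. We start from an almost extremal permutation made of about $L/2$ nested $\Lambda$-shaped strands, and let the strands fall through each other one at a time. Such a crossing requires some spare room, and giving each strand its own room would cost $\Omega(L)$ points. Instead we leave a bounded amount of room at the two ends of the sequence and pass it from each strand to the next.

\medskip\noindent\textbf{Notation and organisation.}
The words \emph{increasing} and \emph{decreasing} are used in the weak sense. \emph{Above} and \emph{below} compare values, and are strict unless we say otherwise. \emph{Earlier}, \emph{later} and \emph{precedes} compare positions in a sequence. Section~\ref{sec:con} contains the upper bound and the construction, which is analysed in Section~\ref{sec:an}. We finish with some open problems.

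\section{The construction}\label{sec:con}

\subsection{Preliminaries}

The upper bound in Theorem~\ref{main} is the case $d=2$ of a simple observation, based on Seidenberg's labelling proof \cite{Sei} of the Erd\H{o}s--Szekeres theorem.

\begin{prop}\label{upper}
If $L>d$ then $K_d(L)\le L^2-d^2+1$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_N$, with $N>d$, have no monotone subsequence of length $L+1$. Choose $w\ne0$ so that $y_i=\langle w,x_i\rangle$ satisfies $y_1\ge y_2=\dots=y_{d+1}$. Label $i$ by the lengths of the longest increasing and the longest decreasing subsequence ending at $y_i$. The labels are distinct elements of $[L]^2$. For $i>d+1$ the label lies outside $[d]\times[d+1]$, so $N-(d+1)\le L^2-d(d+1)$.
\end{proof}

For the lower bound we follow the order of the projections as the direction rotates, as in the allowable sequences of Goodman and Pollack \cite{GP}. It suffices to find affine functions $f_1,\dots,f_N$ with distinct slopes such that, at every \emph{time} $t\in\R$, the sequence $f_1(t),\dots,f_N(t)$ has no monotone subsequence of length $L+1$. Indeed, put $x_i=(f_i(0),f_i')$. Then $w=\pm(1,t)$ gives the values $\pm f_i(t)$, and $w=\pm(0,1)$ orders the points as $\pm(1,t)$ does for large $t$. We call the terms of the sequence \emph{entries}, and their order by value as $t\to-\infty$ the \emph{initial order}.

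A \emph{domino} is a pair of consecutive entries. A \emph{chain} is a sequence of dominoes such that, initially, every domino is strictly decreasing and lies above all earlier ones. We \emph{turn} a domino in two moves. First we \emph{raise} it above all later dominoes of the chain, and then we exchange the order of its two values. The dominoes of a chain are always turned one at a time, from first to last, so that in the end the initial order is reversed. A domino is \emph{touched} once its turning has begun, and \emph{raised} once the first move is complete. A raised domino is below all earlier dominoes and above all later ones, which gives the following.

\begin{obs}\label{chain}
At any time, an increasing subsequence of a chain either lies in one raised domino, or avoids the raised dominoes and has at most one entry in each domino. A decreasing subsequence has at most one entry in each turned domino and meets at most one untouched domino.
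\end{obs}

\subsection{The sequence}

We may assume that $L\ge500$, as otherwise the lower bound is trivial. Put
\[
n=L-478,\qquad m=\lfloor (n-8)/2\rfloor,\qquad\text{so that}\quad n-2m\in\{8,9\}.
\]
The sequence consists of two \emph{halves}, with the second written backwards. Unless we speak of the whole sequence, each half is read in its own direction, that is, towards the middle. Every domino belongs to one of the \emph{strands} $1,\dots,m$.

A half is divided into \emph{rounds} $u=1,2,\dots$. Round $u$ consists of the following, in this order.
\begin{itemize}[itemsep=1pt]
\item One \emph{block} for each of the strands $J=u+79,u+78,\dots,u$ with $J\le m$. A block is six consecutive dominoes of its strand, and its \emph{lane} is $J-u$.
\item \emph{Layers} $2u+1$ and $2u+2$. Layer $s$ has one domino of each strand $J$ with $2J<s$, in increasing order of $J$.
\end{itemize}
The first half stops after layer $n$ and the second after layer $n-2$. The last layer of the second half is exceptional in that we list it in decreasing order of $J$. Its dominoes are the \emph{middle dominoes}. Thus in the whole sequence they directly follow the first half, in increasing order of $J$.

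Within a half we number the dominoes of each strand by \emph{columns}. A block in lane $r$ occupies columns $475-6r,\dots,480-6r$, and the domino of strand $J$ in layer $s$ has column $480+s-2J$. The last column of strand $J$ is therefore $L+2-2J$ in the first half and $L-2J$ in the second. The only columns missing are those of blocks which would lie in rounds $u\le0$, and there are at most $0+1+\dots+79=3160$ such blocks in each half. So the number of entries is at least
\begin{equation}\label{count}
\sum_{J=1}^m2(2L+2-4J)-24\cdot3160=L^2-(L-2m)^2-75840\ge L^2-313009.
\end{equation}

The blocks in lanes $4,\dots,79$ are \emph{free}, and they occupy columns up to $456$. The other entries of strand $J$, in both halves together, form \emph{core $J$}. The \emph{objects} are the cores and the free blocks.

Initially strand $J$ lies above strand $J+1$ for each $J$. Within a strand we have, from top to bottom, the first-half part of the core, the second-half part of the core, the first-half free blocks and the second-half free blocks. Each of these four parts is ordered as a chain.

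For an entry $z$, let $c(z)$ be the last column of its block if it lies in a block, and its own column otherwise. We record two consequences of the layout.

\begin{obs}\label{layout}
The following hold in each half.
\begin{enumerate}
\item The blocks of one lane appear in increasing order of strands, and so do the dominoes of one column.
\item If $z_1,\dots,z_k$ is a subsequence with strictly increasing strands, and all its strands and rounds are at least $u_0$, then the round of $z_k$ is at least $u_0+k-1$.
\end{enumerate}
\end{obs}
\begin{proof}
Part (i) is clear. In (ii), if $z_k$ is in a layer then its round is at least its strand. If $z_k$ is in a block then $z_{k-1}$ is in an earlier round, and we use induction.
\end{proof}

\subsection{The motion}

Every object \emph{falls} exactly once, meaning that it passes downwards through all the objects which were initially below it. The falls take place one at a time. Between falls, the objects which have not fallen are in their initial order, and they lie above those which have, which are in the reverse order. A falling object is at the \emph{centre} when it is below all objects yet to fall and above all that have fallen.

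For the purpose of turning, each free block is a chain of its own. A core consists of its middle domino and two chains: the \emph{first chain} is its first-half part, and the \emph{second chain} is the rest. For $P=0,\dots,m-1$, writing $Y=P+1$, we perform the following steps.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item In both halves, the blocks of round $P+1$ in lanes $78$ and $79$ are turned. They stay in place among the other objects.
\item The free blocks of round $P-3$ fall, those of each half in their order of appearance. Each is turned at the centre, unless it was turned before.
\item Core $Y$ falls. For $Y<j\le m$, it is in \emph{gap $j$} when it has passed the unfallen objects of strands less than $j$ and has not yet reached strand $j$. Gap $m+1$ is the centre.
\begin{itemize}[itemsep=1pt]
\item In gap $Y+1$, we exchange the values in the middle domino, and then \emph{lift} it above the first chain.
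\item In gap $j\le m$, we turn all untouched dominoes of the two chains in rounds less than $j-70$.
\item In gap $m+1$, we turn the remaining dominoes of the two chains. Then the second chain rises above the rest of the core.
\end{itemize}
\end{enumerate}
Each object has its internal order reversed by the time it leaves the centre.

\begin{lem}\label{real}
This motion can be realised by affine functions with distinct slopes. Moreover, the interval spanned by the values of a falling core never contains more than one entry from outside that core.
\end{lem}
\begin{proof}
Number the $K$ objects by $\theta_O\in[K]$ in the order of their falls. Let $g_O(t)=M_O(\theta_O-t)$, where the $M_O$ are positive and $M_O>(1+4K)M_{O'}$ whenever $O$ is initially above $O'$. For such a pair, $|g_O(t)|>|g_{O'}(t)|$ outside the \emph{window} $|t-\theta_O|<1/4$, and the two lines cross inside it. So these lines perform the required falls, and $O$ is at the centre at time $\theta_O$.

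Each move inside an object exchanges two disjoint sets of entries. These \emph{splits} form a binary tree on the entries of the object. A chain is split into its first domino and the rest, recursively, and a domino is split into its two entries. In a core, the top split separates the second chain from the rest, and the next separates the first chain from the middle domino.

We now replace lines by objects, from the initially lowest object to the highest. When we reach $O$, the entries of the lower objects are already defined, and no two of them meet in the window of $O$. For each split $e$ of $O$, choose a new time $\theta_e$ as prescribed above. It lies either between two windows, or in the open interval during which $g_O$ is in the required gap or at the centre. For $z\in O$ put
\[
f_z(t)=g_O(t)+\sum_e\pm\,\varepsilon_e(\theta_e-t).
\]
The sum is over the splits involving $z$, with a plus sign when $z$ is on the initially higher side. Choose the $\varepsilon_e>0$ from the top split downwards, each sufficiently small in terms of all previous choices. Then the pairs separated by $e$ cross in a tiny interval around $\theta_e$, in which nothing else happens, and the falls are unaffected. Every pair of entries crosses, so the slopes are distinct. Finally, throughout the window of $O$ the distances between entries of lower objects are bounded away from zero. Small enough $\varepsilon_e$ make $O$ thinner than all of these distances.
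\end{proof}

\section{Monotone subsequences in the construction}\label{sec:an}

In this section we show that there is never a monotone subsequence of length $L+1$. Together with \eqref{count} and Proposition~\ref{upper}, this proves Theorem~\ref{main}.

\subsection{Preliminaries}

Fix a time. An object, and each of its entries, is \emph{high} until its fall begins. It is \emph{falling} from then until its moves at the centre are over, and \emph{low} afterwards. A low object which has not yet completed its fall is \emph{sinking}. Let $P$ be the number of low cores, and put $Y=P+1$. The following facts are immediate from Steps 1--3.

\begin{enumerate}[label=(F\arabic*)]
\item Low entries are below all other entries.
\item Low free blocks lie in rounds at most $P-3$, or at most $P-4$ if core $P$ is sinking. They precede all non-low entries of their half. A falling free block lies in round $P-3$, is preceded only by low entries, and is above all low cores.
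\item Non-low entries lie in rounds at least $P-3$, and core $Y$ lies in rounds at least $P-2$.
\item High blocks with a touched domino lie in lanes $78,79$ and in rounds $P-3,\dots,P+1$. While core $Y$ is falling, all high blocks of these lanes in rounds at most $Y$ are turned, and strand $Y$ has no high entries.
\end{enumerate}

Once the middle domino of a falling core has been lifted, and until the core becomes low, \emph{we regard it as the last domino of the first half}. It is then strictly decreasing and lies above the first chain. The short period in which it is being exchanged and lifted is excluded until the very end of the proof.

For an entry $z$, let $a(z)$ and $b(z)$ be the lengths of the longest increasing and the longest decreasing subsequence of its half which end at $z$. Our goal is to show that these are at most $L$, and that
\begin{equation}\label{goal}
a(z)+b(z')\le L\quad\text{whenever $z,z'$ are in different halves and $z'$ is weakly above $z$.}
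\end{equation}

\begin{lem}\label{lowa}
If $z$ is in a low core $J$ then $a(z)\le2J$. If $z$ is in a low free block of round $u$ then $a(z)\le2u+2$. An increasing subsequence of a half has at most $2P$ entries which are low or in a falling free block.
\end{lem}
\begin{proof}
Low entries which are not sinking are in the reverse of the initial order. An increasing subsequence of them visits strands in increasing order and meets one domino in each. If it ends in strand $J$ and round $u$, then it has length at most $2J$, and at most $2u$ by Observation~\ref{layout}(ii).

No later low entry outside a sinking object is weakly above an entry of that object. So an increasing subsequence of low entries which meets a sinking object ends with at most two of its entries. For a block of round $u$ this gives $2u+2$. For core $P$, the previous entry is in a core $J<P$ or in a free block of round at most $P-4$, which gives $2P$. Finally, by (F2) a falling free block is preceded by at most $2(P-3)$ entries of an increasing subsequence and is followed by no low entry of it. It contributes at most six entries, by Observation~\ref{chain}.
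\end{proof}

\begin{lem}\label{high}
Let $\sigma$ be a subsequence of a half which consists of high entries and ends at an entry $z$ of strand $J$ and round $u$.
\begin{enumerate}
\item If $\sigma$ is increasing, then $c$ is increasing along $\sigma$, and $\sigma$ meets at most one block in each lane. It has at most six entries in that block, at most two if the block is turned, and at most one entry in each column beyond $480$. In particular $|\sigma|\le c(z)$.
\item If $\sigma$ is decreasing, then $|\sigma|\le2(u-P)+58$ and $|\sigma|\le2(J-P)$. The latter improves to $2(J-Y)$ if core $Y$ is falling. If $\sigma$ starts in a strand at least $j$, then $|\sigma|\le2(J-j+1)+50$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) the strands decrease along $\sigma$, so the claim follows from Observations~\ref{chain} and~\ref{layout}(i).

In (ii) the strands increase. In each strand $\sigma$ has at most two entries, or at most twelve if it meets a block with a touched domino. It meets at most one block in each round, so by (F4) the second case occurs at most five times. This proves the last bound. By (F3) and Observation~\ref{layout}(ii), $\sigma$ meets at most $u-P+4$ strands, which proves the first.

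The remaining bounds are clear if the second case never occurs. Otherwise let its last occurrence be in round $u'$ and strand $J'\ge u'+78$. Up to there $\sigma$ has at most $2(u'-P)+58\le2(J'-Y)$ entries, and each further strand adds at most two.
\end{proof}

Suppose that no core is falling, and let $z$ be a non-low entry of strand $J$. Then
\begin{equation}\label{rest}
b(z)\le2(J-P),\quad\text{unless $z$ is in a block at the centre, in which case } b(z)\le12.
\end{equation}
Indeed, a falling free block precedes all high entries of its half. So until it reaches the centre, any decreasing subsequence of non-low entries was also decreasing just before the fall, and Lemma~\ref{high}(ii) applies. At the centre the block is below all high entries.

\subsection{A falling core}

Throughout this subsection core $Y$ is falling, and $I$ is the interval spanned by its values. Let $j\in\{Y+1,\dots,m+1\}$ be such that the core is in gap $j$ or between gaps $j$ and $j+1$. The high entries of strands less than $j$ are above $I$, and those of strands greater than $j$ are below $I$. By Lemma~\ref{real} at most one high entry lies in $I$. We call it the \emph{intruder}, and note that it is in strand $j$. All dominoes of the two chains in rounds less than $j-71$ are turned. If $j\le m$, then all touched dominoes of the chains are in rounds at most $j-71$. Put
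\[
\ell=L-2(j-Y)=2P+480+n-2j .
\]

\begin{lem}\label{corea}
\begin{enumerate}
\item If $z$ is above $I$ then $a(z)\le2P+c(z)+2$.
\item Let $j\le m$, and let $z$ be neither above $I$ nor in the lifted domino. Then $a(z)\le\ell+1$ if $z$ is in the first half, and $a(z)\le\ell-2$ if $z$ is in the second half. The bound $\ell-2$ also holds in the first half if the first-half part of core $j$ is above $I$.
\item If $j=m+1$ and $z$ is in core $Y$, then $a(z)\le2P+174$.
\end{enumerate}
\end{lem}
\begin{proof}
For an entry $y$ of one of the two chains, let $C(y)$ be the number of columns of strand $j$ which precede $y$ in its half, including the missing ones. If $j=m+1$, we insert an imaginary strand $m+1$ for this purpose. Call $y$ \emph{early} if it precedes layer $2j+1$, and \emph{late} otherwise. Then $C(y)\le480$ if $y$ is early, and $C(y)=479+s-2j$ if $y$ is late and in layer $s$.

Let $\sigma$ be an increasing subsequence of a half which avoids the lifted domino, and let $y_1,\dots,y_k$ be its entries in core $Y$, where $k\ge1$. The only other entry which can appear between $y_1$ and $y_k$ is the intruder.

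\medskip\noindent\textbf{Claim.} \emph{Up to and including $y_k$, the subsequence $\sigma$ has at most $2P+C(y_k)+\theta$ entries, where $\theta=2$. We may take $\theta=-2$ if $y_1$ is early and $y_k$ is late. We may take $\theta=1$ if $j\le m$, $y_k$ is late and the intruder does not appear between $y_1$ and $y_k$.}
\medskip

The high entries of $\sigma$ before $y_1$ are in strands at least $j$. By Observation~\ref{layout}(i) their values of $c$ are at most $C(y_1)$. So by Lemmas~\ref{lowa} and~\ref{high}(i), at most $2P+C(y_1)$ entries precede $y_1$. If all the $y_i$ lie in one raised domino then the Claim follows, since this domino is early when $j\le m$.

Otherwise, by Observation~\ref{chain}, the $y_i$ lie in distinct dominoes of rounds at least $j-71$. In these rounds the dominoes of strand $j$ cut the chain into \emph{runs}, as follows.
\begin{center}
\begin{tabular}{l|c|c}
run & dominoes in the run & dominoes of strand $j$ just before it\\\hline
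in a round $u<Y$ & 6 & 6\\
in round $Y$ & 8 & 6\\
in a round $Y<u<j$ & 2 & 6\\
in layer $2j+1$ & 1 & 6\\
in a later layer & 1 & 1
\end{tabular}
\end{center}
Let $D=k-(C(y_k)-C(y_1))$. Then $D$ is at most the size of the run of $y_1$, plus the sum of the differences between the two numbers in the table over the later runs up to that of $y_k$. The intruder adds one entry, and it can appear between $y_1$ and $y_k$ only if they are in different runs. There are three cases.
\begin{itemize}[itemsep=1pt]
\item If $y_1$ is late, then $D\le1$.
\item If $y_1$ is early and in a round greater than $Y$, then $D\le2$. Moreover $D\le-2$ if $y_k$ is in a different run, and $D\le-3$ if $y_k$ is late.
\item If $y_1$ is in a round at most $Y$, then $D\le8$, and $D\le3$ if $y_k$ is late. Here we gain $8$ before $y_1$. Indeed, $C(y_1)\ge12$, so our count allowed six entries for each of the lanes $78$ and $79$. By (F4) and Lemma~\ref{high}(i), each of them contributes at most two.
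\end{itemize}
In each case the Claim follows.

(i) Let $\sigma$ end at $z$. It avoids the lifted domino, which comes last in its half. If it avoids core $Y$, then $|\sigma|\le2P+c(z)$. Otherwise its entries after $y_k$ are in strands at most $j$, and so in columns greater than $C(y_k)$. There are at most $c(z)-C(y_k)$ of them, and the Claim finishes the proof.

(ii) Let $\sigma$ end at $z$. Suppose first that it avoids core $Y$. If $z$ is low then $|\sigma|\le2P$. Otherwise $z$ is in a strand at least $j$ and $|\sigma|\le2P+c(z)$. This is at most $\ell$, and at most $\ell-2$ unless $z$ is in the first-half part of core $j$.

Now suppose that $\sigma$ meets core $Y$. Only the intruder can follow $y_k$. If $y_k$ is early, then $|\sigma|\le2P+483\le\ell-2$, as $n-2j\ge8$. If $y_k$ is late and in layer $s$, then wherever the intruder appears we have
\[
|\sigma|\le2P+C(y_k)+2=\ell+1-(n-s).
\]
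This gives the first two bounds, since $s\le n$ in the first chain and $s\le n-3$ in the second.

For the last bound, suppose that we are in the first half, that the first-half part of core $j$ is above $I$, and that $y_k$ is late. Then $C(y_k)\le\ell-2P-1$. Any entry of $\sigma$ in strand $j$ lies in a free block, and so precedes all late entries. If $y_1$ is early, we use $\theta=-2$. If $y_1$ is late, then all high entries of $\sigma$ precede $y_1$, and they lie in free blocks or in strands greater than $j$. Their values of $c$ are therefore at most $C(y_1)-2$. As $D\le1$, we get $|\sigma|\le2P+C(y_k)-1\le\ell-2$.

(iii) No high entry is available. The dominoes which are not raised lie in rounds at least $m-70$, so a chain has at most $24+(n-2m+140)\le173$ of them. The lifted domino adds at most one entry. Now apply Observation~\ref{chain} and Lemma~\ref{lowa}.
\end{proof}

For a non-low entry $z$, let $\kappa(z)$ be the number of strands which have a non-low entry that is in the same half as $z$ and weakly above $z$.

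\begin{lem}\label{coreb}
Let $z$ be a non-low entry.
\begin{enumerate}
\item We have $b(z)\le2\kappa(z)$, unless $j=m+1$ and $z$ is in core $Y$.
\item We have $b(z)\le n-2P+88$. If $z$ is in a chain of core $Y$ and in round $u$, then $b(z)\le2(u-P)+142$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma$ be a decreasing subsequence ending at $z$. Suppose first that it meets no touched domino of the chains of core $Y$. Then it has at most two entries in this core. (If it meets the lifted domino, then it avoids the first chain.) By Lemma~\ref{high}(ii) it has at most $2(J-Y)$ high entries, where $J$ is the strand of the last one. Thus $|\sigma|\le2\kappa(z)\le2(m-P)$. If $z$ is in a chain, then $u\ge j-71$, and so $|\sigma|\le2(j-P)\le2(u-P)+142$.

Otherwise, let the first and the last touched domino of the chain met by $\sigma$ be in rounds $u_1$ and $u_2$. At most $2(u_1-P)+58$ high entries precede the first of them, and this number is positive by (F3). The chain has at most $24+2(u_2-u_1+1)$ dominoes in rounds $u_1,\dots,u_2$. By Observation~\ref{chain}, each touched domino contributes at most one entry, except that the one being turned may contribute two. The untouched dominoes contribute at most two entries, and the intruder at most one. So up to its last entry in core $Y$, the subsequence $\sigma$ has at most
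\[
2(u_2-P)+88
\]
entries. If $z$ is in the core this proves (ii), as $u_2\le u$ and $2u_2<n$.

If $j=m+1$ then $z$ must be in the core, so we may now assume that $j\le m$. Then $u_2\le j-71$, and the displayed number is at most $2(j-P)-54$. If $z$ is in the core, then $\kappa(z)\ge j-Y$ and (i) follows. If $z$ is in a strand $J\ge j$, then $\kappa(z)=J-P$. By Lemma~\ref{high}(ii) the rest of $\sigma$ has at most $2(J-j+1)+50$ entries, so $|\sigma|\le2(J-P)$. This gives both (i) and (ii).
\end{proof}

\subsection{Proof of the main theorem}

We need one more bound, which holds whether or not a core is falling.

\begin{lem}\label{lowb}
If $z$ is low, then $b(z)$ is at most the column of $z$.
\end{lem}
\begin{proof}
A sinking object is preceded by all the entries of its half which it has yet to pass. So a decreasing subsequence of low entries is still decreasing when that fall is over. At that point the low entries are in the reverse of the initial order. By Observation~\ref{layout}(i), the columns then increase strictly along the subsequence.

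It remains to show that if a non-low entry $x$ precedes a low entry $x'$, then $b(x)$ is less than the column of $x'$. Let $u$ be the round of $x$, whose strand is then at most $u+79$. By \eqref{rest} and Lemma~\ref{coreb},
\[
b(x)\le158+2\max(u-P,0).
\]
By (F2), $x'$ is in a low core, so its column exceeds $456$. If $u>P$, then $x'$ is in a layer $s\ge2u+1$, so its column exceeds $480+2(u-P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The preceding lemmas and \eqref{rest} show that $a(z),b(z)\le L$ for every $z$. They also show that
\begin{equation}\label{crude}
b(z')\le L-2P\quad\text{whenever $z'$ is not in a low core.}
\end{equation}
For low free blocks this holds because $456\le L-2m$. We now prove \eqref{goal}.

\medskip\textbf{Case 1:} $z$ is low or in a falling free block.

Here $a(z)\le2P$, so by \eqref{crude} we may assume that $z'$ is in a low core $J$. If $z$ is in the same core, then $z$ is in the first half and $z'$ is in the second. So $a(z)\le2J$ and $b(z')\le L-2J$. Otherwise $z$ is in a core of smaller index, or in a low free block of round at most $J-4$. Then $a(z)\le2J-2$ by Lemma~\ref{lowa}, and $b(z')\le L+2-2J$ by Lemma~\ref{lowb}.

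\medskip\textbf{Case 2:} $z$ is high and is not the intruder.

Let $J$ be the strand of $z$. Put $\delta=1$ if $z$ is in the first-half part of its core, and $\gamma=1$ if a core is falling and $z$ is above $I$. Otherwise these are $0$. We have $c(z)\le L-2J+2\delta$. So by Lemmas~\ref{lowa}, \ref{high}(i) and~\ref{corea}(i),
\[
a(z)\le2P+L-2J+2\delta+2\gamma .
\]
The entries of the other half which are weakly above $z$ lie in strands $P+1,\dots,J$. Strand $J$ is excluded if $\delta=1$, and strand $Y$ is excluded if $\gamma=1$. Hence $b(z')\le2(J-P-\delta-\gamma)$, by \eqref{rest} or Lemma~\ref{coreb}(i).

\medskip\textbf{Case 3:} core $Y$ is falling and $z\in I$.

If $j=m+1$, then $a(z)+b(z')\le n+262\le L$ by Lemmas~\ref{corea}(iii) and~\ref{coreb}(ii). So let $j\le m$. If $z$ is in the second half, then $a(z)\le\ell-2$ and $\kappa(z')\le j-Y+1$, which suffices.

Let $z$ be in the first half, and let $\sigma$ be a longest increasing subsequence ending at $z$. Put $\alpha=1$ if $\sigma$ meets core $Y$, and $\beta=1$ if the first-half part of core $j$ is above $I$. Otherwise these are $0$. The lifted domino contributes at most one entry to $\sigma$, so Lemma~\ref{corea}(ii) gives
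\[
a(z)\le\ell+2\alpha-2\beta .
\]
(For $\alpha=\beta=0$ we use $a(z)\le2P+c(z)\le\ell$ instead.) If $\alpha=1$, then $z'$ is above the second chain. If $\beta=0$, then all high second-half entries of strand $j$ are below $I$, because $I$ contains at most one high entry. Thus $\kappa(z')\le j-Y-\alpha+\beta$, and $a(z)+b(z')\le\ell+2(j-Y)=L$. This completes the proof of \eqref{goal}.

\medskip
Now consider a monotone subsequence of the whole sequence which meets both halves. Read towards the middle, one of its two parts is increasing and the other is decreasing, and the latter ends weakly above the former. So \eqref{goal} bounds its length by $L$. Two situations remain, both involving the middle domino $M$ of a falling core $Y$.

First, we assigned the lifted domino $M$ to the first half, although in the whole sequence it comes after the middle dominoes of the low cores. This matters only for a subsequence which meets both $M$ and such a domino. That subsequence is increasing. Let $J$ be the strand of the first middle domino it meets. By Lemma~\ref{lowa} it has at most $2J$ entries before that domino. It has at most $2(P-J+1)$ entries in low middle dominoes and one in $M$. By Lemma~\ref{coreb}(ii) it has at most $n-2P+88$ further entries. The total is at most $n+91\le L$.

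Second, we excluded the period in which $M$ is exchanged and lifted. The core is then above all other entries, and only pairs involving $M$ change order. A subsequence which is increasing during the exchange was increasing before it. One which is increasing during the lift is still increasing after it. A decreasing subsequence which avoids $M$ is unaffected.

Finally, take a decreasing subsequence of the whole sequence which meets $M$. Its entries before $M$ lie in the untouched first chain, so there are at most two of them. Read backwards, its entries after $M$ form an increasing subsequence of the second half, and they still do so just after the lift. At that moment $j=Y+1$, and Lemma~\ref{corea}(ii) or (iii) bounds their number by $L-4$. The total is at most $2+2+(L-4)=L$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} determines $K_2(L)$ up to an additive constant, but our constant is surely far from the truth. For $L=3$ the bound of Proposition~\ref{upper} coincides with Kruskal's prediction, and we do not know the smallest $L$ for which the prediction fails.

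\begin{qn}
Is $K_2(L)=L^2-3$ for all large $L$?
\end{qn}

Our construction is planar, and we have not settled Conjecture~\ref{conj} for any $d\ge3$. In the plane the direction has a single parameter, so only one object is in motion at a time and the spare room can travel from each strand to the next. In higher dimensions up to $d-1$ objects move at once, and it is not clear how to bring room to all of them.

\begin{qn}
Is $K_d(L)=L^2-O_d(1)$ for every $d$, or is there a dimension in which a linear term appears?
\end{qn}

\end{document}
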